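\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title{A short proof that
$\liminf_{N\to\infty} \prod_{r=1}^N \left| 2\sin \pi r \varphi \right|$
is positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1959, Erd\H{o}s and Szekeres asked whether the products
$\prod_{r=1}^N |2\sin \pi r\alpha|$ come arbitrarily close to zero for every
irrational $\alpha$. The golden ratio $\varphi=(\sqrt5-1)/2$ is known to be a
counterexample, by work of Verschueren and of Grepstad, Kaltenb\"ock and
Neum\"uller. We give a short, self-contained proof of this fact, which involves
no error terms and no numerical estimates. It yields the sharp inequality
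$$\prod_{r=1}^N |2\sin \pi r\varphi| \geq 2\sin \pi\varphi
\qquad (N\geq 1),$$
which Hauke proved with the aid of a computer.
\end{abstract}

\section{Introduction}

For an irrational number $\alpha$ and an integer $N\geq 0$, the \emph{Sudler
product} is
\begin{equation*}
P_N(\alpha) := \prod_{r=1}^N |2\sin \pi r\alpha| ,
\end{equation*}
with $P_0(\alpha)=1$. It is named after the paper \cite{Su64}, but appears
already in the work of Erd\H{o}s and Szekeres \cite{ES59}, who asked whether
$\liminf_{N\to\infty}P_N(\alpha)$ always vanishes. Lubinsky \cite{Lu99} proved
that it does when the partial quotients of $\alpha$ are unbounded, and he
expected the same for all $\alpha$.

Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN19} showed that
$\varphi=(\sqrt5-1)/2$ is a counterexample. An addendum to their paper records
that Verschueren had obtained this result in his 2016 thesis \cite{Ve16}, which
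we have not consulted. The proof in \cite{GKN19} cuts $P_N(\varphi)$ into blocks
of Fibonacci length, following the Zeckendorf representation of $N$, and shows
that all long blocks are at least $1$. This takes an asymptotic analysis of
perturbed products, together with the theorem of Mestel and Verschueren
\cite{MV16} that $P_{F_n}(\varphi)$ converges along the Fibonacci numbers $F_n$,
and the numerical value of that limit. Aistleitner, Technau and Zafeiropoulos
\cite{ATZ23} streamlined the argument by showing that the blocks converge to a
limit function which is log-concave between its zeros. Hauke \cite{Ha22} made
this convergence effective and, after evaluating products with $10^5$ factors,
confirmed the conjecture from \cite{GKN19} that $P_N(\varphi)$ is smallest at
$N=1$.

The purpose of this note is to give a much simpler proof of the theorem, in
Hauke's sharp form.

\begin{thm}\label{thm:main}
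Let $\varphi=(\sqrt5-1)/2$. Then $P_N(\varphi)\geq P_1(\varphi)$ for all
$N\geq 1$. In particular,
\begin{equation*}
\liminf_{N\to\infty} P_N(\varphi) \geq 2\sin\pi\varphi >0 .
\end{equation*}
\end{thm}

We use none of the results above. The proof is an induction on $N$, based on one
exact identity and one inequality, both of which are stated in
Section~\ref{sec:strategy}. Apart from calculus, it needs only the partial
fraction expansion of the cotangent.

\subsection{The golden ratio}

From now on we write $P_N=P_N(\varphi)$. We will frequently use the relations
\begin{equation*}
\varphi+\varphi^2=1, \qquad \frac{1}{\varphi}=1+\varphi, \qquad
1+\frac{1}{\varphi}=\frac{1}{\varphi^2}.
\end{equation*}
The second one shows that for all integers $N$ and $M$,
\begin{equation}\label{eq:cong}
x=N\varphi-M \quad\Longrightarrow\quad
M\varphi\equiv \frac{M}{\varphi}\equiv -\frac{x}{\varphi} \pmod 1 .
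\end{equation}

\section{Strategy}\label{sec:strategy}

We will compare $P_N$ with the shorter product $P_M$, where $M$ is an integer
close to $N\varphi$. For $-\varphi<x<1$, define
\begin{equation}\label{eq:defw}
w(x):=\int_0^\infty \left( \frac{1}{\varphi t^2}
-\frac{\cosh\big((2x-\varphi^2)t\big)}{\sinh t\,\sinh \varphi t}\right) dt,
\qquad h(x):=\int_0^x w(y)\,dy .
\end{equation}
In this range $|2x-\varphi^2|<1+\varphi$. Hence the first integrand is bounded
as $t\to0$ and is $\mathcal{O}(t^{-2})$ as $t\to\infty$, locally uniformly in
$x$. It follows that $w$ is continuous, and that Fubini's theorem applies when
we integrate $w$ over a compact interval.

\begin{lem}\label{lem:identity}
If $N,M\geq0$ are integers with $-\varphi<N\varphi-M<1$, then
\begin{equation*}
\log P_N-\log P_M=h(N\varphi-M).
\end{equation*}
\end{lem}

If $h$ were nonnegative, the theorem would follow at once by induction. This is
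not the case, since $P_3<P_2$. However, the following substitute is enough.

\begin{lem}\label{lem:bound}
There is a constant $c\geq0$ such that
\begin{equation*}
h(x)\geq c\,\min\{x,\varphi^2\} \qquad \text{for } -\varphi^2\leq x\leq\varphi .
\end{equation*}
\end{lem}

We will see that this lower bound telescopes when the step from $N$ to $M$ is
repeated. The value of $c$ plays no role.

The function $h$ is classical. Up to a shift of the variable, a sign and an
additive constant, it is the logarithm of the double sine function with periods
$1$ and $\varphi$, also known as the hyperbolic gamma function. Its integral
representation and its difference equations (Lemma~\ref{lem:diff} below) are
well known \cite{Sh77,Ru97}; we include the short proofs. The idea of
renormalising with a function that solves two difference equations is also
known; see Fedotov and Klopp \cite{FK12} for Gaussian exponential sums, and
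Fedotov and Sandomirskiy \cite{FS15} for the Maryland model. Moreover, Bettin
and Drappeau \cite{BD22} proved an exact reciprocity formula for
$q$-Pochhammer symbols at roots of unity, which is a close relative of
Lemma~\ref{lem:identity}. We therefore claim no novelty for that lemma. What we
have not seen elsewhere is its application to Theorem~\ref{thm:main}, through
Lemma~\ref{lem:bound} and the telescoping argument.

\section{Renormalisation}

In this section we establish Lemma~\ref{lem:identity}. We begin with a standard
integral.

\begin{lem}\label{lem:integral}
For $0<x<1$ we have
\begin{equation*}
L(x):=\int_0^\infty\left(\frac{1}{t^2}
-\frac{\cosh\big((2x-1)t\big)}{t\sinh t}\right)dt=\log(2\sin\pi x).
\end{equation*}
\end{lem}

\begin{proof}
Differentiating under the integral sign and expanding a geometric series, whose
terms all have the same sign, we find
\begin{equation*}
L'(x)=2\int_0^\infty\frac{e^{-2xt}-e^{-2(1-x)t}}{1-e^{-2t}}\,dt
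=\sum_{k=0}^\infty\left(\frac{1}{k+x}-\frac{1}{k+1-x}\right)=\pi\cot\pi x .
\end{equation*}
Thus $L(x)=\log(2\sin\pi x)+C$ for some constant $C$. Since
$\sinh t=2\sinh(t/2)\cosh(t/2)$, the substitution $t=2s$ gives
$L(1/4)=L(1/2)/2$, and this forces $C=0$.
\end{proof}

\begin{lem}\label{lem:diff}
The function $h$ satisfies
\begin{align}
h(x)-h(x-\varphi)&=\log(2\sin\pi x) && (0<x<1), \label{eq:diff1}\\
h(x+1)-h(x)&=\log\big(2\sin(-\pi x/\varphi)\big) && (-\varphi<x<0).
\label{eq:diff2}
\end{align}
\end{lem}

\begin{proof}
We integrate \eqref{eq:defw} using
\begin{equation*}
\int_a^{a+\ell}\cosh\big((2y-\varphi^2)t\big)\,dy
=\frac{\sinh \ell t}{t}\,\cosh\big((2a+\ell-\varphi^2)t\big).
\end{equation*}
For $a=x-\varphi$ and $\ell=\varphi$, the factor $\sinh\varphi t$ cancels, and
we get $h(x)-h(x-\varphi)=L(x)$. For $a=x$ and $\ell=1$, the factor $\sinh t$
cancels, and the substitution $s=\varphi t$ gives
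\begin{equation*}
h(x+1)-h(x)=\int_0^\infty\left(\frac{1}{\varphi t^2}
-\frac{\cosh\big((2x+\varphi)t\big)}{t\sinh\varphi t}\right)dt
=L(-x/\varphi).
\end{equation*}
Both claims now follow from Lemma~\ref{lem:integral}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
We use induction on $N+M$. Put $x=N\varphi-M$. If $x=0$, then $N=M=0$ and both
sides vanish.

If $x>0$, then $N\geq1$ and $x-\varphi\in(-\varphi,1)$. By \eqref{eq:diff1} and
the induction hypothesis for the pair $(N-1,M)$,
\begin{equation*}
h(x)=h(x-\varphi)+\log|2\sin\pi N\varphi|=\log P_N-\log P_M .
\end{equation*}

If $x<0$, then $M\geq1$ and $x+1\in(-\varphi,1)$. By \eqref{eq:diff2},
\eqref{eq:cong} and the induction hypothesis for the pair $(N,M-1)$,
\begin{equation*}
h(x)=h(x+1)-\log|2\sin\pi M\varphi|=\log P_N-\log P_M . \qedhere
\end{equation*}
\end{proof}

\section{Proofs}

\subsection{The lower bound for $h$}

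\begin{proof}[Proof of Lemma \ref{lem:bound}]
It is visible from \eqref{eq:defw} that $w(x)$ is a decreasing function of
$|2x-\varphi^2|$. Put $c:=w(0)=w(\varphi^2)$. Then $w\leq c$ on $(-\varphi,0]$
and $w\geq c$ on $[0,\varphi^2]$, so that
\begin{equation}\label{eq:tangent}
h(x)\geq cx \qquad\text{for } -\varphi<x\leq\varphi^2 .
\end{equation}
Lemma~\ref{lem:identity} with $N=M=1$ gives $h(-\varphi^2)=0$. Taking
$x=-\varphi^2$ in \eqref{eq:tangent}, we see that $c\geq0$.

It remains to consider $\varphi^2\leq x\leq\varphi$. Note that
$\varphi<2\varphi^2<1$. By the symmetry $w(y)=w(\varphi^2-y)$,
\begin{equation*}
h(2\varphi^2)-h(\varphi^2)=h(0)-h(-\varphi^2)=0 .
\end{equation*}
So $h$ takes the same value at both ends of $[\varphi^2,2\varphi^2]$. It is
concave on this interval, since $w$ decreases there. Hence
$h(x)\geq h(\varphi^2)\geq c\varphi^2$.
\end{proof}

\subsection{Main proof}

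\begin{proof}[Proof of Theorem \ref{thm:main}]
The interval $[-\varphi^2,\varphi)$ has length $1$. For $N\geq1$, let $x_N$ be
its unique element with $x_N\equiv N\varphi \pmod 1$. Then $x_1=-\varphi^2$, and
$x_N>-\varphi^2$ for $N\geq2$ because $\varphi$ is irrational.

Let $N\geq2$, and consider the integer $M:=N\varphi-x_N$. We have $1\leq M<N$,
since
\begin{equation*}
0<(N-1)\varphi<M<N\varphi+\varphi^2=N-(N-1)\varphi^2 .
\end{equation*}
By \eqref{eq:cong}, the number $-x_N/\varphi$ is congruent to $x_M$ modulo $1$,
and it is less than $\varphi$. As $x_M$ is the largest number with these two
properties, we get $x_M\geq -x_N/\varphi$, or equivalently
$x_N-x_M\leq x_N/\varphi^2$. Clearly also $x_N-x_M<1$. Therefore
\begin{equation*}
\min\{x_N,\varphi^2\}\geq\varphi^2(x_N-x_M),
\end{equation*}
and Lemmas \ref{lem:identity} and \ref{lem:bound} yield
\begin{equation*}
\log P_N-\log P_M=h(x_N)\geq c\varphi^2(x_N-x_M).
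\end{equation*}
By induction on $N$, it follows that for all $N\geq1$,
\begin{equation*}
\log P_N-\log P_1\geq c\varphi^2(x_N-x_1)\geq0 . \qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}

\subsection{The Fibonacci subsequence}

The convergence theorem of Mestel and Verschueren \cite{MV16}, on which the
proof in \cite{GKN19} is built, is an immediate consequence of
Lemma~\ref{lem:identity}. Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci
numbers. Since $F_k\varphi-F_{k-1}=-(-\varphi)^k$, the lemma gives
\begin{equation*}
\log P_{F_n}=\log P_1+\sum_{k=2}^n h\big(-(-\varphi)^k\big).
\end{equation*}
As $h(x)=\mathcal{O}(|x|)$ near $0$, the sum converges geometrically. Thus
$P_{F_n}$ tends to a finite positive limit.

\subsection{Other irrationals}

Let $0<\alpha<1$ be irrational, and define $h_\alpha$ by replacing $\varphi^2$
with $1-\alpha$ and $\varphi$ with $\alpha$ in \eqref{eq:defw}. The proof of
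Lemma~\ref{lem:identity} then shows that
\begin{equation*}
\log P_N(\alpha)-\log P_M(1/\alpha)=h_\alpha(N\alpha-M)
\qquad\text{whenever } -\alpha<N\alpha-M<1 .
\end{equation*}
The rest of our argument is specific to the golden ratio. Some restriction is
unavoidable: for $\alpha=[0;b,b,\ldots]$, the lower limit of $P_N(\alpha)$ is
positive if and only if $b\leq5$ \cite[Theorem~6]{ATZ23}. It would be
interesting to know whether the cases $2\leq b\leq5$ can also be settled without
numerical computation.

\end{document}
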